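\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bG{\mathbb G}
\def\cP{\mathcal P}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\ZP{\bZ_{(\cP)}}
\def\XP{{\bf X}^{\infty}_{\cP}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Arithmetic Laplacians on commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear arithmetic partial differential equations, in the sense of Buium and Simanca, on smooth commutative group schemes with connected fibers, in any dimension and for any type of reduction. On an abelian variety they form, after an isogeny, a free module, which is described by the minimal polynomials of Frobenius over the center of the endomorphism algebra. We show that freeness fails in general. We also find the points along which each equation can be analytically continued.
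\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main concepts and results}
In \cite{char}, Buium attached to a commutative group scheme and a prime $p$ a module of $\delta$-characters, which behave like linear ordinary differential equations with a Fermat quotient in place of the derivative. Buium and Simanca \cite{BS} passed from one prime to a finite set $\cP=\{p_1,\ldots,p_d\}$. Their $\delta_\cP$-characters on a group $G$ are families of additive $p_k$-adic functions on a jet space of $G$, all having the same expansion along the origin. These families form a module $\XP(G)$ over the polynomial ring $\ZP[\phi_\cP]$ generated by the Frobenius lifts.

The main result of \cite{BS} is that this module is free of rank one when $G$ is $\bG_a$, $\bG_m$, or an elliptic curve with good ordinary reduction at every prime of $\cP$; cf.\ Theorems 3.1, 3.4 and 3.8 there. In the last two cases the generator, an arithmetic Laplacian, is given by a product of Euler factors. The determination of the characters in dimension at least two is posed as a problem in \cite[Remark 4.5(a)]{BS}.

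Borger and Buium \cite{BB} later interpreted the Laplacians as primitives of global differential forms. The theory at a single prime is now well developed in all dimensions: the characters of an abelian scheme of dimension $g$ are freely generated by $g$ characters of order at most $g+1$, and they are governed by crystalline cohomology \cite{char,BoSa,PS,Pan,MS}. For several Frobenius lifts at one prime, see \cite{BM}. These local results concern characters with $p$-adic coefficients. They do not say which characters have rational coefficients, and only those can be continued from one prime to another. We know of no classification for several primes beyond that of \cite{BS}.

Here we solve the problem for every smooth commutative group scheme $G$ over $\ZP$ with connected fibers. A character is determined by its \emph{symbol}, a polynomial $\sum_n\phi_n\omega_n$ whose coefficients are invariant $1$-forms on $G_\bQ$. For $p\in\cP$, let $H^s_p\subset G_\bQ^{s+1}$ be the smallest algebraic subgroup over $\bQ$ containing all tuples $(x,\sigma_px,\ldots,\sigma_p^sx)$, where $x\in G(\bZ_p^{ur})$ is torsion of order prime to $p$ and $\sigma_p$ is the Frobenius automorphism. Theorem \ref{main} says that a polynomial is a symbol if, and only if, it vanishes on these subgroups in the direction of each prime and satisfies an integrality condition.

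For the connected N\'eron model of an abelian variety the answer takes a closed form (Theorem \ref{neron}). Let $K$ be the center of $\End(G)\otimes\bQ$, let $m_p\in K[x]$ be the minimal polynomial over $K$ of Frobenius on the semi-abelian part of the fiber at $p$, and let $V$ be the space of invariant forms on $G_\bQ$. Then
\begin{equation}\label{intro}
\XP(G)\otimes\bQ=m_{p_1}(\phi_{p_1})\cdots m_{p_d}(\phi_{p_d})\,V[\phi_\cP].
\end{equation}
If the maximal order of $K$ acts on $G$, as it does after an isogeny, then $\XP(G)$ itself is free of rank $g=\dim G_\bQ$. If moreover the reduction is semistable, a basis is obtained by applying $\prod_pm_p(\phi_p)/p$ to a basis of the integral invariant forms. In dimension one we obtain the theorem of \cite{BS} with no hypothesis on the reduction (Corollary \ref{ell}).

One might expect $\XP(G)$ to be free for every $G$. This is false. It can fail for an abelian fourfold with good reduction (Example \ref{ex2}). The module $\XP(G)\otimes\bQ$ is always free for $d\le2$, and we give an exact criterion for all $d$ (Theorem \ref{module}); for $d=3$ it can fail for an extension of an abelian scheme by a torus (Example \ref{ex1}). Finally, Theorem \ref{cont} extends to all $G$ the results of \cite{BS} on analytic continuation along points and on solutions in cyclotomic rings.

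\subsection{Analytic analogues}
The existence of characters follows from the idea, used in \cite{frob,BS}, of applying a polynomial that kills Frobenius; equations of this kind for torsion points also appear in \cite{Hr}. The difficulty is to show that there are no others. This amounts to excluding unexpected rational relations among $p$-adic periods of the kind considered in \cite{AF}. The complex analogue is W\"ustholz's theorem \cite{Wu}. We prove the statement that we need, Proposition \ref{exact}, on the pattern of the periodic case of Philippon and Waldschmidt \cite{PW}. The period is replaced by an abelian variety or a torus in the special fiber. For the former we count sections on infinitesimal neighborhoods, as in algebraization arguments such as those of \cite{Bost}. For the latter we use Laurent series, as Bertrand did for Tate curves \cite{Ber}.

\subsection{$p$-adic notation}
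We set $\ZP=\bigcap_{p\in\cP}\bZ_{(p)}$ and $\bar p=\cP\setminus\{p\}$. The prime $2$ is allowed. For $r\in\bZ_+^d$ and $n=\cP^r=\prod p_k^{r_k}$, we write $\phi_n=\prod\phi_{p_k}^{r_k}$. For a module $M$, the notation $M[\phi_\cP]$, $M[\phi_p]$, $M[\phi_{\bar p}]$ refers to polynomials in the indicated commuting variables. When a prime $p$ is fixed, $\widehat Y$ is the $p$-adic completion of a scheme $Y$ and $\bar Y$ is its reduction mod $p$. Statements of \cite{BS} are numbered as in the arXiv version.

\subsection{Structure of the paper}
Symbols and the groups $H^s_p$ are introduced in \S2. The classification and its consequences are proved in \S3. The counterexamples to freeness are in \S4.

\section{Main concepts}

\subsection{$\delta_\cP$-characters and their symbols}
Throughout, $G$ is a smooth quasi-projective commutative group scheme over $\ZP$, with connected fibers of dimension $g$. We let $\Omega$ be its module of invariant $1$-forms, and we put $\Omega_{(p)}=\Omega\otimes\bZ_{(p)}$ and $V=\Omega\otimes\bQ$. As the base is semilocal, the origin has an affine neighborhood with \'etale coordinates $T=(T_1,\ldots,T_g)$ generating its ideal. Thus it is uniform in the sense of \cite{BS}.

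Let $\mathcal J^r_\cP(G)$ be the jet space of \cite[\S2.2]{BS}. A \emph{$\delta_\cP$-character of order $r$} is a family $\psi=(\psi_k)$ of functions on the $p_k$-adic completions of $\mathcal J^r_\cP(G)$ with a common expansion
$$\psi_0\in\ZP[[\delta_\cP^iT:\ i\le r]]$$
along the origin, such that $\psi_0$ is additive for the formal group law \cite[\S2.4]{BS}. The characters of all orders form the module $\XP(G)$.

For $\omega\in V$, let $\ell_\omega\in\bQ[[T]]$ be the primitive of $\omega$ without constant term. Over $\bQ$, the tuples $\phi_nT$ with $n\mid\cP^r$ are coordinates on the formal group of the jet space, and they identify it with a power of the formal group of $G$. Hence the additive series are exactly the series
$$\ell_\Lambda=\sum_{n\mid\cP^r}\ell_{\omega_n}(\phi_nT),\qquad \Lambda=\sum_{n\mid\cP^r}\phi_n\omega_n\in V[\phi_\cP].$$
If $\psi_0=\ell_\Lambda$, we call $\Lambda$ the \emph{symbol} of $\psi$. We identify $\XP(G)$ with the $\ZP[\phi_\cP]$-submodule of $V[\phi_\cP]$ consisting of the symbols.

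Fix $p\in\cP$, and let $J^s$ be the $p$-jet space of $G$ of order $s$ over $\bZ_p$ \cite{char}. It is a smooth $p$-adic formal group scheme. The projection $\bar J^s\to\bar G$ is smooth and surjective, and its kernel is the affine space with coordinates $\delta_pT,\ldots,\delta_p^sT$. The Frobenius lifts give a homomorphism
$$\kappa=(1,\phi_p,\ldots,\phi_p^s):J^s\to\widehat G^{s+1}.$$
Its reduction is the projection to $\bar G$ followed by $\gamma=(1,\pi_p,\ldots,\pi_p^s)$, where $\pi_p$ is the Frobenius endomorphism of $\bar G$. Since $\bar J^s$ is integral, we have the \emph{expansion principle}: a function on $J^s$ is determined by its expansion at the origin, and it is divisible by $p$ if its expansion is.

\begin{definition}
We let $X^s_p$ be the set of $\Lambda\in V[\phi_p]$ of degree at most $s$ such that $\ell_\Lambda$ is the expansion of a function on $J^s$. Such a function is a homomorphism to $\widehat\bG_a$. We put $X_p=\bigcup_sX^s_p$, a module over $\bZ_{(p)}[\phi_p]$.
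\end{definition}

Any $\Lambda\in V[\phi_\cP]$ can be written uniquely as $\sum_{p\nmid m}\phi_m\Lambda_{p,m}$ with $\Lambda_{p,m}\in V[\phi_p]$.

\begin{lemma}\label{split}
A polynomial $\Lambda=\sum_{n\mid\cP^r}\phi_n\omega_n$ is the symbol of a character of order $r$ if, and only if, $\Lambda_{p_k,m}\in X^{r_k}_{p_k}$ for all $k$ and $m$. In particular, $\XP(G)=\bigcap_pX_p[\phi_{\bar p}]$.
\end{lemma}

\begin{proof}
Let $p=p_k$ and $s=r_k$. Take a principal covering of $G$ by affine open sets $U_i$ with \'etale coordinates. By \cite[Lemma 2.21]{BS}, the $p$-adic completion of the jet space is the open subset $\bigcup_i\prod_mJ^s(U_i)$ of $\prod_mJ^s$. Here $m$ runs over the divisors of $\cP^r$ prime to $p$, and the $m$th factor has coordinates $\delta_p^j\phi_mT$.

A point of codimension one of $\prod_m\bar J^s$ lies over the generic point of $\bar G$ in all factors but at most one, so it belongs to this open subset. By smoothness, functions on the open subset extend uniquely to $\prod_mJ^s$, first mod $p$ and then mod each power of $p$. Finally, a homomorphism from a product to $\widehat\bG_a$ is the sum of its restrictions to the factors.
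\end{proof}

\subsection{Integrality}
If $\omega\in\Omega_{(p)}$, the terms of degree $j$ of $\ell_\omega$ have coefficients in $j^{-1}\bZ_{(p)}$. So $p^{-1}\ell_\omega(pT)$ has integral coefficients tending to zero. Consequently, for any $p$-adically complete flat $\bZ_p$-algebra $R$, the series $\ell_\omega$ defines a homomorphism
\begin{equation}\label{log}
\ker\bigl(G(R)\to G(R/pR)\bigr)\to pR.
\end{equation}
The same holds for any smooth commutative group scheme over $\bZ_{(p)}$.

\begin{lemma}\label{construct}
Let $u:G^{s+1}\to Q$ be a homomorphism of smooth commutative group schemes over $\bZ_{(p)}$ with $\bar u\gamma=0$. Let $\eta$ be an invariant form on $Q$, and write $u^*\eta=(\omega_0,\ldots,\omega_s)$. Then $p^{-1}\sum_j\phi_p^j\omega_j\in X^s_p$.
\end{lemma}

\begin{proof}
The map $u\kappa$ is zero mod $p$. By \eqref{log}, $p^{-1}\ell_\eta(u\kappa)$ is a function on $J^s$, and it has the required expansion.
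\end{proof}

\begin{lemma}\label{integral}
The following hold.
\begin{enumerate}
\item An element $\Lambda$ of $X^s_p\otimes\bQ$ lies in $X^s_p$ if, and only if, $\ell_\Lambda$ has coefficients in $\bZ_{(p)}$.
\item $X_p\subset p^{-1}\Omega_{(p)}[\phi_p]$.
\item If $\bar G$ is semi-abelian, then $X^s_p=(X^s_p\otimes\bQ)\cap p^{-1}\Omega_{(p)}[\phi_p]$.
\item $X_p/pX_p$ is torsion free over $\bF_p[\phi_p]$, and $X_p$ is finitely generated and projective over $\bZ_{(p)}[\phi_p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the expansion principle.

For (2), let $\Lambda=\sum\phi_p^j\omega_j\in X_p$. Setting $\delta_p^jT=0$ for $j\ge1$ turns $\phi_p^jT$ into $T^{p^j}$, and the linear term of $\ell_\Lambda$ then shows that $\omega_0\in\Omega_{(p)}$. Next set $T=0$, $\delta_pT=y$, and $\delta_p^jT=0$ for $j\ge2$. For $j\ge1$ this turns $\phi_p^jT$ into $pc_jy^{p^{j-1}}$, where $c_1=1$ and $c_{j+1}=1+p^{p-1}c_j^p$. Let $a\ge0$ be minimal with $p^a\omega_j\in\Omega_{(p)}$ for all $j$. If $a\ge2$, then
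$$\sum_{j\ge1}p^{-1}\ell_{p^a\omega_j}\bigl(pc_jy^{p^{j-1}}\bigr)\equiv0\pmod p.$$
But the first $j$ with $p^a\omega_j\not\equiv0$ contributes a non-zero term of degree $p^{j-1}$, and the later ones contribute only in higher degrees. So $a\le1$.

For (3), it suffices to show that any $\Lambda\in X^s_p\cap\Omega_{(p)}[\phi_p]$ lies in $pX^s_p$. When $T=0$, all the $\phi_p^jT$ are divisible by $p$, and hence so is $\ell_\Lambda$. The corresponding homomorphism $\bar J^s\to\bG_a$ therefore factors through $\bar G$. It vanishes because $\bar G$ is semi-abelian.

For (4), assertion (1) shows that $\Lambda\mapsto\ell_\Lambda$ embeds $X_p/pX_p$ into the power series over $\bF_p$ without constant term. There $\phi_p$ acts as the $p$th power, so there is no $\bF_p[\phi_p]$-torsion. By (2), $X_p$ is finitely generated. It has no $p$-torsion, and both $X_p/pX_p$ and $X_p\otimes\bQ$ are free over the respective principal ideal domains. Hence it is projective.
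\end{proof}

\subsection{Frobenius subgroups}
We recall some standard facts; cf.\ \cite{Br}. A smooth connected commutative group $C$ over $\bF_p$ has a largest semi-abelian subvariety $S(C)$, equal to $p^aC$ for large $a$. The torsion points of order prime to $p$ lie in $S(C)$ and are dense in it. As the ground field is finite, $S(C)$ is the sum of a subtorus and an abelian subvariety.

We put $S_p=S(\bar G)$, and we let $\mu_p\in\bZ[x]$ be the minimal polynomial of $\pi_p$ on $S_p$. Its roots are simple, because $\pi_p$ is central in the semisimple algebra $\End(S_p)\otimes\bQ$. They have absolute value $p$ or $p^{1/2}$.

Let $\Theta_p\subset G(\bZ_p^{ur})$ be the group of torsion points of order prime to $p$. Reduction identifies it with the prime-to-$p$ torsion of $S_p$, and it carries the Frobenius automorphism $\sigma_p$ to $\pi_p$.

\begin{definition}
We let $H^s_p$ be the smallest algebraic subgroup of $G_\bQ^{s+1}$, defined over $\bQ$, that contains $(x,\sigma_px,\ldots,\sigma_p^sx)$ for all $x\in\Theta_p$. We regard $\sum_{j\le s}\phi_p^j\omega_j\in V[\phi_p]$ as the invariant form $(\omega_0,\ldots,\omega_s)$ on $G_\bQ^{s+1}$. We let $M^s_p$ be the space of such polynomials whose restriction to $H^s_p$ is zero, and we put $M_p=\bigcup_sM^s_p$.
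\end{definition}

Omitting the first or the last factor maps $H^{s+1}_p$ onto $H^s_p$. So $M_p$ is a $\bQ[\phi_p]$-module, and $M^s_p$ is its part of degree at most $s$. Since $\mu_p(\sigma_p)$ kills $\Theta_p$,
\begin{equation}\label{mu}
\mu_p(\phi_p)V[\phi_p]\subset M_p\subset V[\phi_p].
\end{equation}
In particular, $M_p$ is determined by the single group $H^s_p$ with $s=\deg\mu_p$.

\section{Main results}

\subsection{Commutative groups}

\begin{theorem}\label{main}
A polynomial $\Lambda=\sum_{n\mid\cP^r}\phi_n\omega_n\in V[\phi_\cP]$ is the symbol of a $\delta_\cP$-character of order $r$ on $G$ if, and only if,
\begin{enumerate}
\item $\Lambda_{p_k,m}$ vanishes on $H^{r_k}_{p_k}$ for all $k$ and $m$, and
\item the series $\ell_\Lambda$ in the variables $\delta_\cP^iT$ has coefficients in $\ZP$.
\end{enumerate}
If (1) holds, then (2) holds for some non-zero integer multiple of $\Lambda$. Thus
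\begin{equation}\label{rat}
\XP(G)\otimes\bQ=\bigcap_{p\in\cP}M_p[\phi_{\bar p}].
\end{equation}
If the closed fibers of $G$ are semi-abelian, then (2) may be replaced by the condition that $p_1\cdots p_d\,\omega_n\in\Omega$ for all $n$.
\end{theorem}

The proof uses the following proposition, which is proved in \S\ref{sec:exact}.

\begin{proposition}\label{exact}
Let $Q$ be a smooth quasi-projective commutative group scheme over $\bZ_{(p)}$ with connected fibers. Let $\eta$ be an invariant form on $Q$ whose restriction to each non-zero connected algebraic subgroup of $Q_\bC$ is non-zero. Let $u:J^s\to\widehat Q$ be a homomorphism such that $u^*\eta=d\psi$ for some $\psi\in\cO(J^s)$. Then $\bar u$ vanishes on $S(\bar J^s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{split} and \ref{integral}, it is enough to show that
\begin{equation}\label{local}
X^s_p\otimes\bQ=M^s_p.
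\end{equation}
We work over $\bZ_{(p)}$. For an algebraic subgroup $H\subset G_\bQ^{s+1}$, let $q:G^{s+1}\to Q$ be the quotient by the schematic closure of $H$. It exists as a scheme \cite[Th\'eor\`eme 4.C]{An}. It is smooth and separated with connected fibers, and it is quasi-projective \cite[\S6.4]{BLR}. An invariant form that vanishes on $H$ has a non-zero multiple of the form $q^*\eta$, with $\eta$ an invariant form on $Q$.

First take $H=H^s_p$. Then $\bar q\gamma$ kills the reduction of $\Theta_p$, and therefore it kills $S_p=p^a\bar G$. Lemma \ref{construct}, applied to $p^aq$, gives $M^s_p\subset X^s_p\otimes\bQ$.

Conversely, let $\Lambda\in X^s_p$ correspond to $\psi\in\cO(J^s)$. Take for $H$ the largest connected algebraic subgroup of $G_\bC^{s+1}$ on which $\Lambda$ vanishes. It is stable under the automorphisms of $\bC$, so it is defined over $\bQ$. After scaling, $\Lambda=q^*\eta$, and the maximality of $H$ shows that $\eta$ satisfies the hypothesis of Proposition \ref{exact}. Comparing expansions, we get $(q\kappa)^*\eta=d\psi$. Since $S(\bar J^s)$ maps onto $S_p$, the proposition shows that $\bar q\gamma$ kills $S_p$. So, for $x\in\Theta_p$, the point $q(x,\sigma_px,\ldots,\sigma_p^sx)$ has order prime to $p$ and reduces to zero. It is therefore zero. Thus $H^s_p\subset H$ and $\Lambda\in M^s_p$.
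\end{proof}

\subsection{Exact invariant forms}\label{sec:exact}

\begin{proof}[Proof of Proposition \ref{exact}]
We assume that $\bar u$ does not vanish on $S(\bar J^s)$, and we derive a contradiction. We may suppose that $\psi(0)=0$. Then $\psi$ has expansion $\ell_\eta\circ u$, so it is a homomorphism.

\medskip
\noindent{\bf Claim 1.} \emph{After replacing $Q$ by another smooth quasi-projective model of $Q_\bQ$ with connected fibers, one of the following holds.}
\begin{itemize}
\item[(A)] \emph{$\bar Q$ contains an abelian variety $B\ne0$, and some $f\in\cO(\widehat Q)$ has as its expansion a non-zero constant multiple of $\ell_\eta$.}
\item[(T)] \emph{Over a finite unramified extension $O$ of $\bZ_p$, there is a non-zero homomorphism $\iota:\widehat\bG_m\to\widehat Q$ with $\iota^*\eta=0$.}
\end{itemize}

Suppose first that $\bar u$ is non-zero on a subtorus of $\bar J^s$. Over a finite field, choose a homomorphism $\bG_m\to\bar J^s$ not killed by $\bar u$. It lifts to $\widehat\bG_m\to J^s$ by the rigidity of tori \cite[IX, 3.6]{SGA}. Let $\iota$ be the composite with $u$. Then $\iota^*\eta$ is an exact constant multiple of $dt/t$, so it is zero. This is (T).

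Otherwise, $\bar u$ maps an abelian subvariety of $\bar J^s$ onto some $B_0\ne0$. Choose $\beta:B_0\to\bar J^s$ such that $\bar u\beta$ is multiplication by an integer $m\ge1$. Let $y:Y\to Q$ be the dilatation of $Q$ along $B_0$ \cite[\S3.2]{BLR}. Then $Y$ is a smooth model of $Q_\bQ$, affine over $Q$, and $\bar y$ maps $\bar Y$ onto $B_0$ with connected unipotent kernel. So $B=S(\bar Y)$ is a non-zero abelian variety. On an affine open set of $\widehat Y$, lift $\beta\bar y$ to a morphism $h$ into the smooth formal scheme $J^s$, and put
$$f=\psi\circ h+\ell_\eta(my-uh).$$
This is defined by \eqref{log}, because $my-uh$ is zero mod $p$. It does not depend on $h$, because $\psi=\ell_\eta\circ u$ on points that reduce to zero. These functions therefore glue to $f\in\cO(\widehat Y)$, and $df=m\,y^*\eta$. Subtracting $f(0)$, we obtain (A) for $Y$. This proves Claim 1.

\medskip
Let $n=\dim Q_\bQ$ and $W=\ker\eta\subset\Lie Q_\bQ$. In case (T), $v=d\iota(t\partial_t)$ is a non-zero vector of $W\otimes O[1/p]$, so $n\ge2$. In case (A), $n=1$ would make $\bar Q$ proper and $f$ constant. So $n\ge2$ in both cases.

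Embed $Q$ in $\mathbb P^M$ over $\bZ_{(p)}$ with origin $(1:0:\cdots:0)$. Let $x_1,\ldots,x_M$ be the affine coordinates, numbered so that $x_1,\ldots,x_n$ are \'etale coordinates along the origin. Choose a basis $\xi_1,\ldots,\xi_{n-1}$ of $W$, and set
$$e_i(z)=x_i\bigl(\exp(z_1\xi_1+\cdots+z_{n-1}\xi_{n-1})\bigr),\qquad e=(1,e_1,\ldots,e_M).$$
After multiplying the $\xi_j$ by an integer, we have
\begin{equation}\label{hur}
\partial^\tau e_i(0)\in p^{2|\tau|}\bZ\ \text{ for all }\tau,\quad\text{and hence}\quad e_i\in p\bZ_{(p)}[[z]].
\end{equation}
Indeed, complete the $x_i$ to a system of generators, all vanishing at the origin, of the ring of an affine neighborhood in $Q_\bQ$. It suffices that each derivation $\xi_j$ send each generator to a polynomial in the generators with coefficients in $p^2\bZ$. In case (T), by renumbering the $\xi_j$ and scaling $\xi_1$ further, we also arrange that
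\begin{equation}\label{xi}
\xi_1=a_1v+a_2\xi_2+\cdots+a_{n-1}\xi_{n-1},\qquad a_j\in p^2O.
\end{equation}
Let $\Gamma_D$ be the group of forms of degree $D$ on $\mathbb P^M$ with coefficients in $\bZ$, and let
$$\Gamma_{D,k}=\{F\in\Gamma_D:\ F(e(z))\in(p^k)+(z)^k\subset\bZ_{(p)}[[z]]\}.$$
In what follows, implied constants do not depend on $D$ or $k$.

\medskip
\noindent{\bf Claim 2.} \emph{There is an $\varepsilon>0$ such that, for $1\le D\le k$,}
$$\log[\Gamma_D:\Gamma_{D,k}]\ll k^n(D/k)^\varepsilon.$$

\emph{Case} (A). Let $b=\dim B$, let $\cL=\cO(1)$, and let $I$ be the ideal of $B$ in the regular scheme $Q$. The bundle $I/I^2$ has rank $n+1-b$. It is an extension of the conormal bundle of $B$ in $\bar Q$, which is trivial by translation, by the trivial bundle generated by $p$. So $I^j/I^{j+1}={\rm Sym}^j(I/I^2)$ is a successive extension of $\binom{j+n-b}{n-b}$ copies of $\cO_B$. On the abelian variety $B$ we have $H^1(B,\cL^D)=0$ and $\dim H^0(B,\cL^D)=\chi D^b$ for a constant $\chi$. Therefore
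$$\operatorname{length}H^0(\cL^D/I^k\cL^D)=\chi D^b\sum_{0\le j<k}\binom{j+n-b}{n-b}.$$

Since the expansion of $f$ is non-zero, there is a largest $a$ with $f\equiv0$ mod $I^a$. The graded sheaf $\bigoplus I^j/I^{j+1}$ is a sheaf of domains on the integral scheme $B$. So multiplication by $f$ gives an injection
$$H^0(\cL^D/I^{k-a}\cL^D)\to H^0(\cL^D/I^k\cL^D),$$
where the source is taken to be zero if $k\le a$. The length of its cokernel is $\chi D^b$ times a sum of at most $a$ of the binomial coefficients above, so it is $\ll D^bk^{n-b}\le k^n(D/k)$.

Suppose that $F\in\Gamma_D$ maps to zero in this cokernel. Then its expansion in $\bZ_p[[x_1,\ldots,x_n]]$ lies in $(f)+(p,x_1,\ldots,x_n)^k$. The substitution $x_i=e_i(z)$ kills $f$, because $\eta(W)=0$, and by \eqref{hur} it sends the second ideal into $(p^k)$. Hence $F\in\Gamma_{D,k}$, which proves the claim in this case.

\smallskip
\emph{Case} (T). Let $\cA$ be the $p$-adic completion of $O[t,t^{-1}]$, viewed as a subring of $O[[t-1]]$. For $\rho\ge0$, put
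$$\Bigl\|\sum_jb_jt^j\Bigr\|_\rho=\sup_j\bigl(\rho|j|-v_p(b_j)\bigr),$$
and for a tuple take the maximum over its entries. This is the logarithm of a submultiplicative ultrametric norm, and it is increasing and convex in $\rho$. The elements for which it is finite for some $\rho>0$ form the weak completion $\cA^\dagger$. We say that $\theta\in\cA^{M+1}$ \emph{represents} $\iota$ if $\theta_0(1)\in O^\times$ and $\theta_i/\theta_0=x_i\circ\iota$ in $O[[t-1]]$. We first show that there is a constant $c\ge1$ such that
\begin{equation}\label{growth}
\text{for each $N\ge1$, some $\theta$ representing $\iota$ has $\|\theta\|_N\le cN^c$.}
\end{equation}
Near the origin of $\bar Q$, addition is given by a tuple $\Sigma=(\Sigma_0,\ldots,\Sigma_M)$ of forms of some bidegree $(c_1,c_1)$, and multiplication by $p$ by a tuple $\Delta$ of forms of some degree $c_2$. Their coefficients lie in $\bZ_{(p)}$, and $\Sigma_0$, $\Delta_0$ take unit values at the origin.

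Line bundles on $\widehat\bG_m$ are trivial, so $\iota$ is given by a unimodular vector over $\cA$. The condition that such a vector define a point of $Q$ is a system of polynomial equations with auxiliary unknowns: the equations of the closure of $Q$ vanish, and a combination of the equations of its boundary equals $1$. By Artin approximation for weakly complete algebras \cite[\S2.4]{vdP}, a solution of such a system in $\cA$ is congruent, modulo any given power of $p$, to a solution in $\cA^\dagger$. We obtain a point $\iota_0\in Q(\cA^\dagger)$, given by a vector $\vartheta$, with $\iota_0\equiv\iota$ mod $p^3$.

Write $\iota=\iota_0+\exp h$ with $h\in p^3\cA\otimes\Lie Q$. For each invariant form $\alpha$ on $Q$, we have $d\langle\alpha,h\rangle=\iota^*\alpha-\iota_0^*\alpha\in\cA^\dagger\,dt/t$. Since $v_p(j)\le\log_p|j|$, the coordinates of $h$ lie in $\cA^\dagger$. By convexity, $\|h\|_\rho\le-2$ for small $\rho>0$. Now $x_i(\exp h)$ is a sum of terms $h^\tau/\tau!$ with coefficients in $\bZ_p$, so it also lies in $\cA^\dagger$. Thus $\theta=\Sigma(\vartheta,(1,x(\exp h)))$ represents $\iota$, and $\|\theta\|_{\rho_0}<\infty$ for some $\rho_0\in(0,1]$.

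We enlarge $\rho_0$ in the manner of Dwork. Given any $\theta$ that represents $\iota$, consider
$$\Delta(\theta(t))\prod_{\zeta^p=1,\ \zeta\ne1}\Delta_0(\theta(\zeta t))=\bigl(1,x(\iota(t^p))\bigr)\prod_{\zeta^p=1}\Delta_0(\theta(\zeta t)).$$
The left side has entries in $\cA$, and the right side is invariant under $t\mapsto\zeta t$. So this tuple equals $\theta'(t^p)$ for some $\theta'\in\cA^{M+1}$. Each $\zeta$ reduces to $1$, so $\theta'_0(1)$ is a unit and $\theta'$ represents $\iota$. Moreover $\|\theta'\|_{p\rho}\le pc_2\|\theta\|_\rho$. Iterating $i$ times, where $i$ is minimal with $p^i\rho_0\ge N$, we obtain \eqref{growth}.

Now take $N=(k/D)^{1/c}$, so that $1\le N\le k$, and take $\theta$ as in \eqref{growth}. With $w=(w_2,\ldots,w_{n-1})$, associate to $F\in\Gamma_D$ the series
$$\Phi_F=F\bigl(\Sigma(\theta(t),e(0,w))\bigr)\in\cA[[w]].$$
The coefficient of each $w^\tau$ is a form of degree $c_1D$ in $\theta$ over $O$, so it has $\|\cdot\|_N\le cc_1k$. Hence the coefficient of $t^jw^\tau$ is divisible by $p^k$ once $|j|\ge(1+cc_1)k/N$. The homomorphism $F\mapsto\Phi_F$ mod $(p^k)+(w)^k$ therefore takes values in a finite group whose order has logarithm
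$$\ll k^{n-2}\cdot(k/N)\cdot k=k^n(D/k)^{1/c}.$$
By \eqref{xi}, the substitution $t=\exp(a_1z_1)$, $w_j=z_j+a_jz_1$ maps $\cA[[w]]$ to $O[[z]]$, and it sends $\Phi_F$ to a unit times $F(e(z))$. So the kernel of our homomorphism lies in $\Gamma_{D,k}$. This proves Claim 2.

\medskip
To finish, let $D$ be large, and set
$$L=\lceil D^{n/(n-1)}\log D\rceil,\qquad k=\lceil L(\log D)^2\rceil.$$
Then $k^n\ll LD^n(\log D)^{3n-1}$ and $D/k\le D^{-1/(n-1)}$. By Claim 2, $\log[\Gamma_D:\Gamma_{D,k}]=o(LD^n)$. There are at least $D^n/n!$ monomials of degree $D$ in the first $n+1$ homogeneous coordinates, and they are linearly independent on $Q_\bC$. By the box principle, $\Gamma_{D,k}$ contains a non-zero combination $F$ of these monomials with coefficients bounded by $2^L$.

For $|\tau|\le nL<k$, the number $\partial^\tau(F\circ e)(0)$ is an integer by \eqref{hur}, and it is divisible by $p^k$. The $e_i$ are holomorphic and bounded by $1$ on a fixed complex polydisc. So Cauchy's inequality bounds this integer by $\exp(C_0L\log D)$ for a constant $C_0$, which is less than $p^k$. Thus $F\circ e$ vanishes at $0$ to order greater than $nL$.

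We apply Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} at the single point $0$. It states that if a form of degree $D$, not identically zero on $Q_\bC$, vanishes at the origin to order greater than $nL$ along $W$, then there is a connected algebraic subgroup $Q'\ne Q_\bC$ with
$$L^{\dim W_\bC/(W_\bC\cap\Lie Q')}\le C\,D^{\dim Q_\bC/Q'},$$
where $C$ depends only on the embedded group. If $Q'=0$, this reads $L^{n-1}\le CD^n$. If $Q'\ne0$, then $\Lie Q'\not\subset W_\bC$ by hypothesis, so the two exponents are equal and $L\ll D$. Both conclusions are false for large $D$.
\end{proof}

\subsection{Module structure, analytic continuation, and solutions}
For $\lambda\in\bar\bQ$, let $V_{p,\lambda}\subset V\otimes\bar\bQ$ be the span of the values at $\phi_p=\lambda$ of the elements of $M_p$. By \eqref{mu}, it is the whole space unless $\mu_p(\lambda)=0$.

\begin{theorem}\label{module}
The $\ZP[\phi_\cP]$-module $\XP(G)$ is finitely generated of rank $g$. The $\bQ[\phi_\cP]$-module $\XP(G)\otimes\bQ$ is free if, and only if, for all $\lambda_1,\ldots,\lambda_d\in\bar\bQ$, there is a basis of $V\otimes\bar\bQ$ containing a basis of each $V_{p_k,\lambda_k}$. In particular, it is free when $d\le2$.
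\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{integral}(2), \eqref{mu} and \eqref{rat}. For the second we argue as in Klyachko's description of toric bundles \cite{Kl}. By the Quillen--Suslin theorem \cite{Qu}, freeness is equivalent to local freeness, which may be tested over $\bar\bQ$. As $\mu_p$ has simple roots, $M_p\otimes\bar\bQ$ consists of the $\Lambda$ with $\Lambda(\lambda)\in V_{p,\lambda}$ for all $\lambda$. Put $t_k=\phi_{p_k}-\lambda_k$. By \eqref{rat}, our module has the same localization at $t=0$ as the $\bZ^d$-graded module
$$\bigoplus_{a\in\bZ_+^d}t^a\bigcap_{k:\,a_k=0}V_{p_k,\lambda_k}.$$
By the graded Nakayama lemma, the latter is free at $t=0$ exactly when it has a homogeneous basis $t^{a(i)}v_i$. In that case the $v_i$ form a basis of $V\otimes\bar\bQ$, and those with $a(i)_k=0$ span $V_{p_k,\lambda_k}$. Conversely, a basis as in the statement gives a homogeneous basis, with $a(i)_k=0$ if $v_i\in V_{p_k,\lambda_k}$ and $a(i)_k=1$ otherwise. Any two subspaces admit such a basis.
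\end{proof}

For $P\in G(\ZP)$, let $G_P$ be the identity component of the Zariski closure of $\bZ P$ in $G_\bQ$. Recall that a character can be \emph{analytically continued along $P$} if its components have a common expansion over $\ZP$ along the canonical lift of $P$ to the jet space.

\begin{theorem}\label{cont}
The following hold.
\begin{enumerate}
\item A character with symbol $\sum\phi_n\omega_n$ can be analytically continued along $P$ if, and only if, the restriction of $\omega=\sum\omega_n$ to $G_P$ is the differential of a homomorphism $G_P\to\bG_a$ over $\bQ$. When $G_\bQ$ is semi-abelian, this means that $\omega$ vanishes on $G_P$.
\item Let $A=\ZP[\zeta_N]$ with $N$ prime to $\cP$, and let $A_\cP$ be the product of its $p_k$-adic completions. The common kernel of all characters on $G(A_\cP)$ is the torsion subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
For a point $P$ with values in the $p_k$-adic completion of $A$, we have
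\begin{equation}\label{value}
\psi_k(P)=\sum_n\phi_n\langle\omega_n,\log_{p_k}P\rangle.
\end{equation}
Indeed, both sides are homomorphisms to a torsion free group, and they agree on a small open subgroup, which has finite index. By \eqref{mu} and \eqref{rat}, a non-zero multiple of $\prod_p\mu_p(\phi_p)\alpha$ is a symbol for each $\alpha\in V$. Each $\phi_p$ has finite order on $A_\cP$, and no root of $\mu_p$ is a root of unity, so $\mu_p(\phi_p)$ is injective on $A_\cP\otimes\bQ$. Hence the common kernel is the kernel of the logarithm, which is the torsion subgroup. This proves (2).

For (1), we translate by $-P$, as in \cite{BS}. This shows that the family $(\psi_k-\psi_k(P))$ can always be continued along $P$. By \eqref{value}, $\psi$ can be continued exactly when the numbers $\psi_k(P)=\langle\omega,\log_{p_k}P\rangle\in\bZ_{p_k}$ all equal one rational number $c$. If $\omega|_{G_P}=dh$, choose $j\ge1$ with $jP\in G_P$; then the condition holds with $c=h(jP)/j$.

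Conversely, suppose that it holds. We use the $p$-adic analytic subgroup theorem \cite[Theorem 1]{Ma}, \cite{FP}: if the $p$-adic logarithm of an algebraic point of a commutative algebraic group over $\bar\bQ$ lies in a subspace defined over $\bar\bQ$, then the point lies in an algebraic subgroup whose Lie algebra is contained in that subspace. We apply it to $(P,c)\in G\times\bG_a$ and to the kernel of $\omega-dx$. It shows that $\omega-dx$ vanishes on the identity component $C$ of the closure of $\bZ(P,c)$. So $C$ meets $0\times\bG_a$ trivially. Thus $C$ is the graph of a homomorphism $h:G_P\to\bG_a$, and $dh=\omega|_{G_P}$.
\end{proof}

\subsection{Abelian varieties and tori}
We now assume that $G_\bQ$ is isogenous to the product of an abelian variety and a torus, and that every endomorphism of $G_\bQ$ extends to $G$. This covers abelian schemes, tori, and the identity component of the N\'eron model of any abelian variety over $\bQ$.

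The algebra $\cE=\End(G)\otimes\bQ$ is semisimple. Let $K=\prod K_i$ be its center, with maximal order $\cO_K$. Since $\pi_p$ commutes with $\cE$, there is a ring homomorphism
$$\cE[x]\to\End(S_p)\otimes\bQ,\qquad x\mapsto\pi_p.$$
Its kernel is a two-sided ideal containing $\mu_p$. So it is generated by a unique $m_p\in K[x]$ whose component in each $K_i[x]$ is monic. These components divide $\mu_p$, so $m_p\in\cO_K[x]$. We put $\mathbf m=\prod_{p\in\cP}m_p(\phi_p)$, and we let $K$ act on $V$ by pullback.

\begin{theorem}\label{neron}
Under these assumptions, the following hold.
\begin{enumerate}
\item $\XP(G)\otimes\bQ=\mathbf m\,V[\phi_\cP]$. It is free of rank $g$ over $\bQ[\phi_\cP]$.
\item If $\cO_K\subset\End(G)\otimes\ZP$, then $\XP(G)$ is free of rank $g$ over $\ZP[\phi_\cP]$.
\item If, in addition, the closed fibers are semi-abelian, then
$$\XP(G)=\frac{m_{p_1}(\phi_{p_1})}{p_1}\cdots\frac{m_{p_d}(\phi_{p_d})}{p_d}\;\Omega[\phi_\cP].$$
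\item A character with symbol $\mathbf m\sum\phi_n\alpha_n$, $\alpha_n\in V$, can be analytically continued along $P$ if, and only if, $\sum\alpha_n$ vanishes on $G_P$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ell}
Let $E$ be any elliptic curve over $\bQ$, let $G$ be the identity component of its N\'eron model over $\ZP$, and let $\omega$ be a N\'eron differential. Let $L_p(p^{-s})^{-1}$ be the Euler factor of $L(E,s)$ at $p$. Then $\XP(G)$ is free of rank one, generated by
$$\psi_E=\prod_{p\in\cP}L_p(\phi_p/p)\,\omega.$$
The character $(\sum\rho_n\phi_n)\psi_E$ can be analytically continued along $P$ exactly when $P$ is torsion or $\sum\rho_n=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{neron}]
We first show that $M_p=m_p(\phi_p)V[\phi_p]$. A homomorphism $(u_0,\ldots,u_s):G^{s+1}\to G$ kills $H^s_p$ exactly when $\sum u_j\sigma_p^j$ kills $\Theta_p$. By reduction and density, this happens exactly when $\sum u_jx^j\in m_p\cE[x]$. By complete reducibility of abelian varieties and tori, $G_\bQ^{s+1}/H^s_p$ maps with finite kernel to a power of $G_\bQ$. Hence $M^s_p$ is spanned by the pullbacks $\sum\phi_p^ju_j^*\alpha$ of forms $\alpha\in V$ under such homomorphisms. This gives the formula for $M_p$.

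Now $V[\phi_\cP]$ is a direct sum of free modules over the factorial rings $K_i[\phi_\cP]$, and in each of these rings the $m_p(\phi_p)$ are pairwise coprime. So (1) follows from \eqref{rat}.

Under the hypothesis of (2), $\Omega$ and $X_p$ are $\cO_K$-modules. Since $m_p$ is monic in each component, multiplication by $m_p(\phi_p)$ is injective on $N[\phi_p]$ for every $\cO_K$-module $N$. In particular, $\mathbf m$ is injective on $(V/\Omega)[\phi_\cP]$. So (3) follows from (1) and the last assertion of Theorem \ref{main}.

Likewise, $\mathbf m'=\prod_{q\in\bar p}m_q(\phi_q)$ is injective on $(M_p/X_p)[\phi_{\bar p}]$. By Lemma \ref{split}, \eqref{local} and (1), we get
\begin{equation}\label{atp}
\XP(G)\otimes\bZ_{(p)}=\mathbf m'M_p[\phi_{\bar p}]\cap X_p[\phi_{\bar p}]=\mathbf m'X_p[\phi_{\bar p}].
\end{equation}
By Lemma \ref{integral}(4), this module is projective for each $p\in\cP$. So $\XP(G)$ is projective. Finitely generated projective modules over a polynomial ring over a principal ideal domain are free \cite{Qu}, and (2) follows.

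Finally, the value of $\mathbf m$ at $\phi_\cP=(1,\ldots,1)$ is a unit of $K$. It preserves $\Lie G_P$, because it is central and $G_P$ is the image of an endomorphism. So (4) follows from Theorem \ref{cont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ell}]
Here $K=\bQ$. At a prime of good reduction, $m_p=x^2-a_px+p$. At a prime of multiplicative reduction, $m_p=x-a_pp$ with $a_p=\pm1$. In both cases $m_p(x)/p=\pm L_p(x/p)$, and Lemma \ref{integral}(3) shows that $L_p(\phi_p/p)\omega$ generates $X_p$.

At a prime of additive reduction, $m_p=L_p=1$ and $p$ kills $\bar G$. Lemma \ref{construct}, applied to multiplication by $p$, gives $\omega\in X_p$. The linear term of $\ell_\omega$ shows that $\omega\notin pX_p$. By Lemma \ref{integral}(4), a polynomial $h\in\bZ_{(p)}[\phi_p]$ with $h\omega\in pX_p$ is then divisible by $p$. So $\omega$ generates $X_p$. We conclude by \eqref{atp} and Theorem \ref{neron}(4).
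\end{proof}

\section{Final Remarks and Questions}

\begin{remark}
The basis in Theorem \ref{neron}(3) has Dirac decompositions. Its $k$th components are obtained from the $g$ characters at $p_k$ given by a basis of $p_k^{-1}m_{p_k}(\phi_{p_k})\Omega$, by applying the matrix of $\prod_{l\ne k}m_{p_l}(\phi_{p_l})/p_l$. This matrix is scalar if $K=\bQ$, as in \cite[Definition 4.1]{BS}. The non-commutativity of matrix symbols, pointed out in \cite[Remark 4.5]{BS}, causes no difficulty because the $m_p$ are central.

Suppose that $G$ is an abelian scheme with $\End(G)=\bZ$, and that the characteristic polynomials of Frobenius have simple roots. Then every non-zero $\delta_\cP$-character has order at least $2g$ in each direction, whereas at a single prime, with $p$-adic coefficients, order $g+1$ suffices.
\end{remark}

The next two examples show that the semisimplicity of $G_\bQ$ in Theorem \ref{neron}(1), and the hypothesis on $\cO_K$ in Theorem \ref{neron}(2), cannot be omitted.

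\begin{example}\label{ex1}
Let $\cP=\{2,3,5\}$, and consider the following elliptic curves.
$$\begin{array}{llcc}
&&\text{conductor}&(a_2,a_3,a_5)\\
E_1:&y^2+xy+y=x^3-x^2&53&(-1,-3,0)\\
E_2:&y^2+y=x^3+x^2&43&(-2,-2,-4)\\
E_3:&y^2+y=x^3-x&37&(-2,-3,-2)
\end{array}$$
Reduction mod $3$ and mod $5$ shows that each has at most two rational torsion points. The point $(0,0)$ does not have order two, so it has infinite order. Let $G_i$ be the extension of $E_i$ by $\bG_m$ over $\ZP$ defined by this point. Then $G_{i,\bQ}$ contains no elliptic curve. Let $G$ be the quotient of $G_1\times G_2\times G_3$ by the diagonal $\bG_m$. We show that $\XP(G)\otimes\bQ$ is not projective.

Let $f_{i,p}=x^2-a_p(E_i)x+p$. Choose invariant forms $\omega_i,\eta_i$ on $G_i$, where $\omega_i\ne0$ comes from $E_i$ and $\eta_i$ restricts to $dt/t$. We claim that $M_p(G_i)$ has basis
$$f_{i,p}(\phi_p)\,\omega_i,\qquad(\phi_p-p)f_{i,p}(\phi_p)\,\eta_i.$$
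Both elements lie in $M_p(G_i)$, by \eqref{mu} for $E_i$ and for $G_i$. Conversely, suppose that $a(\phi_p)\omega_i+b(\phi_p)\eta_i$ vanishes on $H=H^s_p$, where $a,b\in\bZ[x]$. The homomorphism $G_i^{s+1}\to G_i$ given by the coefficients of $b$ kills the identity component of $H\cap\bG_m^{s+1}$. So the image of $H$ is proper, and hence finite. Therefore $b$ is divisible by $\mu_p=(x-p)f_{i,p}$. It follows that $a(\phi_p)\omega_i$ vanishes on $H$. Since $H$ maps onto the corresponding group for $E_i$, the polynomial $f_{i,p}$ divides $a$. This proves the claim.

Put $f_i=\prod_pf_{i,p}(\phi_p)$ and $h=\prod_p(\phi_p-p)$. By \eqref{rat}, $\XP(G_i)\otimes\bQ$ has basis $f_i\omega_i$, $hf_i\eta_i$. The groups $\Theta_p$ and $H^s_p$ of $\prod G_i$ map onto those of $G$. So restriction of forms to the diagonal $\bG_m$ gives an exact sequence
$$0\to\XP(G)\otimes\bQ\to\bigoplus_i\XP(G_i)\otimes\bQ\to h\cdot(f_1,f_2,f_3)\to0.$$
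Localize at a maximal ideal containing the regular sequence $f_{1,2}(\phi_2)$, $f_{2,3}(\phi_3)$, $f_{3,5}(\phi_5)$. By the table, all the other factors of the $f_i$ become units. So the ideal on the right has projective dimension $2$, and the module on the left is not projective.
\end{example}

\begin{example}\label{ex2}
Let $\cP=\{2,3\}$, and write $E=E_3$ and $f_p=f_{3,p}$. Choose a cubic field $F_1$ in which $2$ splits completely and $3$ is a product of primes of degrees one and two. Choose $F_2$ in the same way with $2$ and $3$ exchanged. The kernel $A_i$ of the trace ${\rm Res}_{F_i/\bQ}E\to E$ is an abelian surface with good reduction at $\cP$, and it contains $E[3]$. Let $G$ be the abelian scheme $(A_1\times A_2)/E[3]$, for the diagonal embedding. We show that $\XP(G)$ is not projective.

The curve $E$ has no complex multiplication, and the $A_i$ are its twists by two non-isomorphic absolutely irreducible representations. So $\cE=K=\bQ\times\bQ$. As $a_2a_3\ne0$, we find
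$$\mathbf m=f\cdot\bigl(f_3(-\phi_3),\,f_2(-\phi_2)\bigr)\in K[\phi_\cP],\qquad f=f_2(\phi_2)f_3(\phi_3).$$
Let $\Omega'=\Omega_{A_1}\oplus\Omega_{A_2}$. Then $\Omega$ is the kernel of the restriction map from $\Omega'$ to the module $\bF_3$ of invariant forms of $E[3]$, and this map is surjective on each summand. By Theorems \ref{main} and \ref{neron}(1), $6\,\XP(G)$ is the kernel of the induced map from the free module $\mathbf m\,\Omega'[\phi_\cP]$ to $\bF_3[\phi_2,\phi_3]$. The image is $f$ times the ideal generated by the regular sequence $f_3(-\phi_3)$, $f_2(-\phi_2)$. It has projective dimension $1$ over $\bF_3[\phi_\cP]$, and hence $2$ over $\ZP[\phi_\cP]$. So the kernel is not projective.
\end{example}

\begin{remark}
Theorem \ref{module} decides freeness after tensoring with $\bQ$. Is there an equally simple criterion over $\ZP$? The second problem of \cite[Remark 4.5]{BS}, in which a geometric variable is added to the primes, is not treated here.
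\end{remark}

\end{document}
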